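\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\K{\mathcal K}
\def\sa{\mathrm{sa}}
\def\nor{\mathrm{nor}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[]{Almost $*$-homomorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost $*$-homomorphism of $C^*$-algebras is defined by two conditions: it is a $*$-homomorphism on every commutative subalgebra, and it respects unitary conjugation. Flori and Fritz conjectured that every such map is a $*$-homomorphism. We prove that this is true modulo a commutative ideal, that it is true for all bijective maps, and that it is false in general, already for a type I algebra. We also answer in the negative their question whether every almost $C^*$-algebra comes from a $C^*$-algebra.
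\end{abstract}
\maketitle

\section{Introduction and statement of the results}

In quantum mechanics the sum of two observables has a direct meaning only when they commute. This raises the question of how far the addition of commuting elements determines the whole addition of an operator algebra. The classical answer is Gleason's theorem \cite{Gleason}, which was extended by Bunce and Wright \cite{BW} to vector measures on von Neumann algebras without summand of type $\mathrm I_2$. Commuting elements alone cannot distinguish a product from its opposite. Heunen and Reyes \cite{HR} showed that for $AW^*$-algebras the missing information is carried by the action of symmetries on projections.

A general $C^*$-algebra may have no nontrivial projections, and for this setting Flori and Fritz \cite{FF} introduced the following class of maps. All our $C^*$-algebras, subalgebras and $*$-homomorphisms are unital, and ideals are closed and two-sided. We write $A_\sa$ and $A_\nor$ for the sets of self-adjoint and of normal elements of $A$. A map $\zeta:A_\nor\to B_\nor$ is an \emph{almost $*$-homomorphism} from $A$ to $B$ if
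\begin{equation}\label{E:piece}
\zeta|_C \text{ is a $*$-homomorphism for every commutative $C^*$-subalgebra } C
\end{equation}
of $A$, and
\begin{equation}\label{E:conj}
\zeta(uau^*)=\zeta(u)\zeta(a)\zeta(u)^*\qquad (a\in A_\nor,\ u\in A\text{ unitary}).
\end{equation}
When $B=\C$ we speak of an \emph{almost character}. We say that $\zeta$ is a $*$-homomorphism if it is the restriction of one.

Flori and Fritz conjectured that every almost $*$-homomorphism is a $*$-homomorphism. In their terms, the forgetful functor from $C^*$-algebras to almost $C^*$-algebras (defined below) should be fully faithful. They proved this when $A$ is a von Neumann algebra, and they asked whether the functor is even an equivalence, which would give a new axiomatization of $C^*$-algebras. We know of no later progress. The purpose of this paper is to settle both problems and to locate the obstruction.

Our argument has a parallel in Moln\'ar's work \cite{Molnar} on Jordan maps of standard operator algebras. He first obtains additivity on orthogonal idempotents and a sandwich identity $\phi(PTP)=\phi(P)\phi(T)\phi(P)$. These reduce everything to one scalar function, and the presence of a second dimension forces that function to be additive. In dimension one the argument and the conclusion both fail. Here \eqref{E:piece} and \eqref{E:conj} play the roles of those two ingredients. Since rank-one idempotents are not available, we work in irreducible representations and compress by elements obtained from the functional calculus. The differentiation along one-parameter unitary groups in our first step is an old device, see Sakai \cite{Sakai}.

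Our first result shows that, once again, only dimension one can cause trouble. Its assumption on the range is harmless, since $B$ can always be replaced by a subalgebra.

\begin{theorem}\label{T:main}
Let $\zeta$ be an almost $*$-homomorphism from $A$ to $B$ whose range generates $B$ as a $C^*$-algebra. Then $\rho\circ\zeta$ is a $*$-homomorphism for every irreducible representation $\rho$ of $B$ of dimension greater than $1$. Consequently:
\begin{itemize}
\item[(i)] for all $a,b\in A_\sa$, the element $\zeta(a+b)-\zeta(a)-\zeta(b)$ lies in the largest commutative ideal of $B$, and if this ideal is zero, then $\zeta$ is a $*$-homomorphism;
\item[(ii)] $\zeta$ is a $*$-homomorphism if and only if $\chi\circ\zeta$ is additive on $A_\sa$ for every character $\chi$ of $B$.
\end{itemize}
\end{theorem}

For bijections no restriction on the algebras remains. Thus every $C^*$-algebra is determined by its commuting operations together with unitary conjugation.

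\begin{corollary}\label{C:iso}
Every bijective almost $*$-homomorphism between $C^*$-algebras is a $*$-isomorphism.
\end{corollary}

The one-dimensional obstruction really occurs, so the conjecture is false.

\begin{theorem}\label{T:counter}
There is a separable $C^*$-algebra of type \textup{I} with an almost character which is not additive on the self-adjoint elements. The full group $C^*$-algebra $C^*(\mathbb F_2)$ also has such an almost character.
\end{theorem}

The example is built on a nonlinear functional of the kind discovered by Aarnes \cite{Aarnes}. His functionals live on commutative algebras and therefore violate \eqref{E:piece}. We obtain \eqref{E:piece} on a noncommutative extension by means of the Fredholm index. The idea of transporting Aarnes' functionals to a noncommutative algebra is not ours. Kirchberg used it, in unpublished work, to obtain a quasitrace which is not a $2$-quasitrace (for these notions see \cite{BK}).

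We turn to the second problem. A \emph{piecewise $C^*$-algebra} \cite{BH} is a set with elements $0,1$, an involution, scalar multiples, a norm, a reflexive symmetric relation called commutation, and a sum and a product defined for commuting pairs. One requires that every pairwise commuting subset be contained in one which is a commutative $C^*$-algebra. An \emph{almost $C^*$-algebra} \cite{FF} has in addition an automorphism $\alpha_u$ for each unitary $u$. Two unitaries $u,w$ must commute exactly when $\alpha_u(w)=w$, and in that case $\alpha_{uw}=\alpha_u\alpha_w$. The model is $A_\nor$ with unitary conjugation, and the morphisms between models are the almost $*$-homomorphisms.

\begin{corollary}\label{C:object}
There is an almost $C^*$-algebra which is not isomorphic to $D_\nor$ for any $C^*$-algebra $D$.
\end{corollary}

Nevertheless, the conjecture holds for a class of domains much wider than that of von Neumann algebras. We say that $A$ has \emph{fibres of real rank zero} if, for every character $\omega$ of the centre of $A$, the quotient of $A$ by the ideal generated by $\ker\omega$ has real rank zero.

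\begin{theorem}\label{T:classes}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $A$ is the closure of an upward directed union of $C^*$-subalgebras with fibres of real rank zero;
\item[(ii)] $A$ contains a $C^*$-subalgebra which has fibres of real rank zero and no characters.
\end{itemize}
Then every almost $*$-homomorphism from $A$ to any $C^*$-algebra is a $*$-homomorphism.
\end{theorem}

Case (i) includes all algebras of real rank zero and all AH algebras. Case (ii) includes all algebras containing the Jiang--Su algebra \cite{JS}, in particular all $\mathcal Z$-stable ones, since that algebra contains a prime dimension drop algebra. We have not been able to decide whether an algebra without characters can have an almost character, and we leave this as an open problem.

We close this section by noting that the hypotheses of Corollary~\ref{C:iso} cannot be relaxed. If $v$ is the almost character of Theorem~\ref{T:counter}, then $v$ is surjective and $a\mapsto(a,v(a))$ is injective, but neither map is additive. Transposition on $M_2(\C)$ shows that \eqref{E:conj} cannot be omitted.

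\section{Proofs}

By \eqref{E:piece}, an almost $*$-homomorphism $\zeta$ commutes with the continuous functional calculus and satisfies $\|\zeta(a)\|\le\|a\|$. Moreover, $\zeta(a+ib)=\zeta(a)+i\zeta(b)$ for commuting $a,b\in A_\sa$. We use these facts freely.

Observe also that \emph{if $\zeta$ is additive on $A_\sa$, then it is a $*$-homomorphism}. Indeed, it then has a bounded complex-linear $*$-preserving extension to $A$. It preserves the squares of self-adjoint elements and hence the Jordan product. Differentiating
\[
\zeta(e^{ita}be^{-ita})=e^{it\zeta(a)}\zeta(b)e^{-it\zeta(a)}\qquad(a,b\in A_\sa)
\]
at $t=0$, we see that the extension preserves commutators as well. So it is multiplicative.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first show that $\zeta$ is additive modulo the centre. For a unitary $u\in A$, let $\beta_u$ be the automorphism $y\mapsto\zeta(u)y\zeta(u)^*$ of $B$. By \eqref{E:conj}, $\beta_u\beta_w$ and $\beta_{uw}$ agree on the range of $\zeta$, and hence on $B$. It follows that
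\[
\|\beta_u-\beta_w\|=\|\beta_{w^*u}-\mathrm{id}\|\le 2\|\zeta(w^*u-1)\|\le 2\|u-w\|.
\]
Let $a,b\in A_\sa$. As $e^{it(a+b)}-e^{ita}e^{itb}=O(t^2)$, we have
\[
\beta_{e^{it(a+b)}}-\beta_{e^{ita}}\beta_{e^{itb}}=O(t^2).
\]
Since $\zeta(e^{ita})=e^{it\zeta(a)}$, comparison of the terms of first order gives
\[
[\zeta(a+b),y]=[\zeta(a)+\zeta(b),y]\qquad(y\in B).
\]

Let $\rho:B\to B(H)$ be irreducible with $\dim H>1$, and put $\psi=\rho\circ\zeta$. By the above, $\psi$ is additive on $A_\sa$ modulo scalars. Fix a state $\omega$ of $B(H)$, and let $P(T)=T-\omega(T)1$. For $a\in A_\sa$ write
\[
\psi(a)=L(a)+\lambda(a)1,\qquad L=P\circ\psi,\quad\lambda=\omega\circ\psi.
\]
Then $L$ is real-linear, and $L(a)=0$ exactly when $\psi(a)$ is a scalar. The set $\psi(A_\sa)$ generates $\rho(B)$, which is not commutative. Hence the range of $L$ has real dimension at least $2$. It remains to deal with the scalar function $\lambda$.

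We assert that $\lambda$ agrees with a linear functional outside $\ker L$. Applying $P$ to the identity $\psi(a^2)=\psi(a)^2$, we get
\begin{equation}\label{E:quad}
\lambda(a)L(a)=Q(a),\qquad\text{where } Q(a)=\tfrac12\bigl(L(a^2)-P(L(a)^2)\bigr).
\end{equation}
Pick $a_1,a_2$ with $L(a_1),L(a_2)$ linearly independent over $\R$, and real-linear functionals $f_1,f_2:B(H)\to\R$ with $f_j(L(a_k))=\delta_{jk}$. Let $V\subset A_\sa$ be a finite dimensional subspace containing $a_1,a_2$. On $V$, the map $Q$ is a homogeneous quadratic polynomial, and \eqref{E:quad} gives
\[
(f_1\circ Q)\,(f_2\circ L)=(f_2\circ Q)\,(f_1\circ L).
\]
The linear forms $f_1\circ L$ and $f_2\circ L$ are not proportional. By unique factorization, $f_1\circ Q=\ell_V\cdot(f_1\circ L)$ for a linear form $\ell_V$ on $V$. By \eqref{E:quad}, $Q(a)=\ell_V(a)L(a)$ whenever $f_1(L(a))\ne0$, and so, by continuity, for all $a\in V$. Therefore $\lambda=\ell_V$ on $V\setminus\ker L$. This set spans $V$, so the forms $\ell_V$ are compatible. They define a linear functional $\ell$ on $A_\sa$, and the real-linear map $\pi(a)=L(a)+\ell(a)1$ satisfies
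\begin{equation}\label{E:agree}
\pi(a)=\psi(a)\qquad\text{whenever } L(a)\ne0.
\end{equation}

Next we check that $\pi$ is a Jordan homomorphism. Fix $b\in A_\sa$ with $L(b)\neq0$. Applying \eqref{E:agree} to $b$ and $b+1$, we obtain $\pi(1)=1$. For any $a\in A_\sa$ we have $L(a+tb)\ne0$ for all small $t\ne0$, so \eqref{E:agree} yields $\|\pi(a)\|\le\|a\|$. If $L(a)\neq0$, choose $s\in\R$ such that $L((a+s)^2)=L(a^2)+2sL(a)\ne0$. Then
\[
\pi((a+s)^2)=\psi((a+s)^2)=(\pi(a)+s)^2,
\]
whence $\pi(a^2)=\pi(a)^2$. Passing to the limit along $a+tb$, we get this equality for every $a\in A_\sa$. Thus $\pi$ is a bounded unital Jordan homomorphism. In particular, it commutes with the real continuous functional calculus and satisfies $\pi(xyx)=\pi(x)\pi(y)\pi(x)$.

We now remove the restriction in \eqref{E:agree}. Suppose that $L(a)=0$ and $\lambda(a)\ne\ell(a)$. Choose continuous real functions $f,g$ with $fg=0$ and $f(\lambda(a))=g(\ell(a))=1$. Then $\psi(f(a))=1$ and $\pi(g(a))=1$. For $c=g(a)\,b\,g(a)$ we have $\pi(c)=\pi(b)$, which is not a scalar. Hence $L(c)\ne0$, and $\psi(c)=\pi(b)\ne0$. On the other hand, $cf(a)=f(a)c=0$, so \eqref{E:piece} implies
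\[
0=\psi(c)\psi(f(a))=\psi(c).
\]
This contradiction shows that $\psi=\pi$ on $A_\sa$. Being additive there, $\psi$ is a $*$-homomorphism.

Finally, let $I$ be the intersection of the kernels of all irreducible representations of $B$ of dimension greater than $1$. Every irreducible representation annihilates $[I,B]$, so $I$ is contained in the centre of $B$. An irreducible representation which does not vanish on some commutative ideal is one-dimensional. Hence $I$ is the largest commutative ideal, and (i) follows. Since the irreducible representations separate the points of $B$, we also have (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:iso}]
Let $\zeta:A_\nor\to B_\nor$ be bijective. If $\zeta(c)$ is central, then $\zeta(ucu^*)=\zeta(c)$ for all unitaries $u$, so $c$ is central by injectivity.

Let $a,b\in A_\sa$ and $d=\zeta(a+b)-\zeta(a)-\zeta(b)$. Then $d$ is a self-adjoint element of the central ideal $I$ above. Therefore $z=\zeta^{-1}(d)$ is self-adjoint and central. The element $\zeta(za)=d\zeta(a)$ lies in $I$, so $za$ is central too. In particular it commutes with $zb$, and we compute
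\[
d\zeta(a+b)=\zeta(za+zb)=\zeta(za)+\zeta(zb)=d\zeta(a)+d\zeta(b).
\]
This means that $d^2=0$, so $d=0$. Thus $\zeta$ is a $*$-homomorphism. It maps $A_\sa$ bijectively onto $B_\sa$, and hence it is a $*$-isomorphism.
\end{proof}

For Theorem~\ref{T:counter} we need two lemmas. Let $X\subset\C$ be a solid closed triangle containing $0$. Denote its barycentric coordinates by $t_1,t_2,t_3$ and its sides by $S_j=\{t_j=0\}$. Let $\K$ be the family of all compact connected subsets of $X$ which meet all three sides. The first lemma is a continuous form of the well-known fact that the game of Y has exactly one winner.

\begin{lemma}\label{L:Y}
Any two members of $\K$ intersect. Every continuous function $f:X\to\R$ is constant on some member of $\K$.
\end{lemma}

\begin{proof}
Suppose that $K,K'\in\K$ are disjoint, and choose a point of each of them on each side. These two finite sets cannot lie in disjoint arcs of $\partial X$, because an arc meeting all three sides contains at least two vertices. So two points of $K$ and two points of $K'$ alternate along $\partial X$. The sets $K,K'$ have disjoint path connected neighbourhoods in $X$. We get two disjoint paths in $X$ with alternating endpoints on $\partial X$, contrary to the Jordan curve theorem.

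Given $f$ and $\varepsilon>0$, consider the components of the relatively open sets $\{|f-m\varepsilon|<\varepsilon\}$, $m\in\mathbb Z$. They cover $X$, and each point lies in at most two of them. Assume that none of them meets all three sides. Assign to each component one side which it misses, and let $G_j$ be the union of those assigned to $S_j$. Then $G_1,G_2,G_3$ is an open cover of $X$ with $G_j\cap S_j=\emptyset$ and $G_1\cap G_2\cap G_3=\emptyset$. A subordinate partition of unity, read as barycentric coordinates, is a continuous map $X\to\partial X$ sending each side into itself. Its restriction to $\partial X$ is homotopic to the identity, which is impossible.

Taking the closure of a component which meets all three sides, we find a member of $\K$ on which $f$ oscillates by at most $2\varepsilon$. Let $\varepsilon\to0$ and pass to a subsequence converging in the Hausdorff metric. The limit belongs to $\K$, and $f$ is constant on it.
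\end{proof}

By Lemma~\ref{L:Y}, there is a unique number $\mu(f)$ which is the constant value of $f$ on a member of $\K$. Clearly,
\begin{equation}\label{E:mu}
\mu(h\circ f)=h(\mu(f))
\end{equation}
for every continuous $h:\R\to\R$. Each side belongs to $\K$, so
\begin{equation}\label{E:nonadd}
\mu(t_1)=\mu(t_2)=\mu(t_3)=0,\qquad\mu(t_1+t_2+t_3)=1.
\end{equation}
Any failure of additivity is detected by a winding number.

\begin{lemma}\label{L:wind}
Let $f,g:X\to\R$ be continuous with $\mu(f)=\mu(g)=0$ and $\mu(f+g)=3$, and put $F=f+ig$. Then there is a loop $\gamma:\T\to X$ such that $F\circ\gamma$ avoids $1+i$ and has winding number $1$ about this point.
\end{lemma}

\begin{proof}
Choose $K_1,K_2,K_3\in\K$ on which $f=0$, $g=0$ and $f+g=3$, respectively. Then $F$ maps $K_j$ into the open half-plane $H_j$, where
\[
H_1=\{\Re z<1\},\qquad H_2=\{\Im z<1\},\qquad H_3=\{\Re z+\Im z>2\}.
\]
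None of these contains $1+i$. The component $U_j$ of $F^{-1}(H_j)$ containing $K_j$ is path connected. Pick $x_{jk}\in K_j\cap K_k$. We have $F(x_{12})=0$, $F(x_{23})=3$ and $F(x_{31})=3i$. Let $\gamma$ run from $x_{12}$ to $x_{23}$ in $U_2$, then to $x_{31}$ in $U_3$, and back to $x_{12}$ in $U_1$. Since the half-planes are convex, $F\circ\gamma$ is homotopic in $\C\setminus\{1+i\}$ to the positively oriented boundary of the triangle with vertices $0,3,3i$.
\end{proof}

We recall the following facts on Toeplitz operators \cite[Chapter 7]{Douglas}. The $C^*$-algebra $\mathcal T$ generated by the shift $S$ on the Hardy space $H^2$ consists of the operators $T_\gamma+K$ with $\gamma\in C(\T)$ and $K$ compact. The symbol map $T_\gamma+K\mapsto\gamma$ is a $*$-homomorphism. If $\gamma$ has no zeros, then $T_\gamma+K$ is Fredholm, and its index is minus the winding number of $\gamma$ about $0$.

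\begin{proof}[Proof of Theorem~\ref{T:counter}]
Let $D_N$ be the diagonal operator on $H^2$ with entries $\min\{n/N,1\}$, $n\ge0$. Then $1-D_N$ has finite rank, $D_N\to0$ strongly, and $\|[D_N,S]\|\le1/N$. Hence $\|[D_N,T]\|\to0$ for every $T\in\mathcal T$. Since $[T^*,T]$ is compact, it follows that
\[
\|[D_NT^*D_N,\,D_NTD_N]\|=\|D_N^4[T^*,T]\|+o(1)\longrightarrow0.
\]
Choose a sequence $(\gamma_k)$ which is uniformly dense in the set of all loops $\T\to X$. Put $Y_k=D_{N_k}T_{\gamma_k}D_{N_k}$, with $N_k$ so large that $\|[Y_k^*,Y_k]\|\le1/k$. Then $Y_k\in\mathcal T$ has symbol $\gamma_k$. Inside $\prod_k\mathcal T$, let $Y=(Y_k)$, let $J$ be the ideal of norm null sequences of compact operators, and set
\[
A=C^*(1,Y)+J.
\]

The element $Y$ is normal modulo $J$. We claim that its spectrum modulo $J$ is $X$. This spectrum contains every $\gamma_k(\T)$, because the symbol of the $k$th coordinate defines a $*$-homomorphism on $A/J$. So it contains $X$. Conversely, for a unit vector $\xi\in H^2$ we have
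\[
\langle Y_k\xi,\xi\rangle=\int_\T\gamma_k\,|D_{N_k}\xi|^2\in X,
\]
since $X$ is convex and contains $0$. Therefore every state of $A$ takes a value in $X$ at $Y$, and the claim follows.

Thus $A/J\cong C(X)$, so $A$ is separable and of type I. Denote the quotient map by $a\mapsto\hat a$, where $\hat Y(z)=z$. The $k$th coordinate of any $a\in A$ has symbol $\hat a\circ\gamma_k$, as this is true for $1$, for $Y$ and for the elements of $J$. Define
\[
v(a)=\mu(\hat a)\qquad(a\in A_\sa).
\]

We assert that $v(a+b)=v(a)+v(b)$ if $a,b\in A_\sa$ commute. Suppose not. By \eqref{E:mu}, after subtracting scalars and multiplying both elements by the same nonzero real number, we may assume that $v(a)=v(b)=0$ and $v(a+b)=3$. Apply Lemma~\ref{L:wind} to $F=\hat a+i\hat b$. Its conclusion is stable under small perturbations of the loop, so it holds for some $\gamma_k$. The $k$th coordinate of $a+ib-(1+i)$ is then a Fredholm operator of index $-1$. But this operator is normal, so its index is $0$, a contradiction.

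By \eqref{E:mu}, $v$ is real-homogeneous, $v(1)=1$ and $v(a^2)=v(a)^2$. For $c\in A_\nor$ put $v(c)=v(\Re c)+iv(\Im c)$. The additivity just proved and polarization show that $v$ is a character on every commutative $C^*$-subalgebra. Since $\widehat{ucu^*}=\hat c$ and $|v(u)|=1$ for unitary $u$, equation \eqref{E:conj} holds too. So $v$ is an almost character.

The functions $t_j$ are affine, so they lift to self-adjoint elements of $C^*(1,Y)$. By \eqref{E:nonadd}, $v$ is not additive on the self-adjoint part of this subalgebra. For small $\varepsilon>0$, the unitaries $e^{i\varepsilon\Re Y}$ and $e^{i\varepsilon\Im Y}$ generate $C^*(1,Y)$, which is therefore a quotient of $C^*(\mathbb F_2)$. Composing the quotient map with $v$ proves the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:object}]
We keep the notation of the preceding proof. The point $z_0=v(\Re Y)+iv(\Im Y)$ belongs to $X$, since any two members of $\K$ intersect. Consider the character $\chi(a)=\hat a(z_0)$ and the set
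\[
E=\{a\in A_\nor: v(a)=\chi(a)\}.
\]
It meets every commutative $C^*$-subalgebra of $A$ in a $C^*$-subalgebra, and it is invariant under unitary conjugation. Hence $E$ is an almost $C^*$-algebra with the structure inherited from $A_\nor$. It contains $\Re Y$, $\Im Y$ and the self-adjoint elements of $J$, so it generates $A$.

Suppose that $\eta:D_\nor\to E$ is an isomorphism. Then $\eta$ is an almost $*$-homomorphism from $D$ to $A$ whose range generates $A$. Every nonzero ideal of $A$ contains the compact operators in some coordinate, and so is not commutative. By Theorem~\ref{T:main}(i), $\eta$ extends to a $*$-homomorphism, which must be onto $A$. Consequently $A_\sa=\eta(D_\sa)\subset E$. This says that $v=\chi$ on $A_\sa$, although $v$ is not additive there.
\end{proof}

The proof of our last theorem requires two further lemmas. The first is a comparison argument of a kind familiar for quasitraces. It uses the following theorem of R{\o}rdam \cite{Rordam} and Pedersen \cite{Pedersen}. Let $x=V|x|$ be the polar decomposition in $A^{**}$ of a norm limit $x$ of invertible elements of $A$, and let $f$ be a continuous function vanishing near $0$. Then $Vf(|x|)=uf(|x|)$ for some unitary $u\in A$.

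\begin{lemma}\label{L:mono}
Let $v$ be an almost character of $A$ and let $a,b\in A_\sa$. If $a\le b$, then $v(a)\le v(b)$. Consequently, $|v(a)-v(b)|\le\|a-b\|$ for all $a,b\in A_\sa$.
\end{lemma}

\begin{proof}
For $x$, $f$ and $u$ as above we have $uf(|x|)u^*=f(|x^*|)$, so $f(v(|x|))=f(v(|x^*|))$. As $f$ is arbitrary, we obtain
\begin{equation}\label{E:trace}
v(x^*x)=v(xx^*)
\end{equation}
whenever $x$ is a limit of invertible elements. The set of such limits is closed, and it contains all products of self-adjoint elements.

Suppose that $a\le b$ and $v(b)<v(a)$. After adding a scalar, we have $v(b)<0<\delta<v(a)$ for some $\delta$. Let $e=f(a)$, where $f\ge0$ is continuous, vanishes on $(-\infty,\delta]$, and satisfies $f(v(a))=1$. Write $b=b_+-b_-$ and $x=b_+^{1/2}e=V|x|$. Then
\[
x^*x=eb_+e\ge eae\ge\delta e^2.
\]
For $g_n(t)=(t/(t+1/n))^{1/2}$ this gives
\[
\|(1-g_n(x^*x))e\|^2\le\delta^{-1}\|(1-g_n(x^*x))^2x^*x\|\longrightarrow0.
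\]
Hence the elements $x(x^*x+1/n)^{-1/2}e=Vg_n(x^*x)e$ converge in norm to $y=Ve\in A$, and $y^*y=e^2$. They are products of self-adjoint elements, so \eqref{E:trace} yields $v(yy^*)=v(e^2)=1$. However, $b_-y=0$, and therefore $v(b_-)v(yy^*)=0$. This is impossible, since $v(b_-)=-v(b)>0$.

The last assertion follows from the inequality $a\le b+\|a-b\|$.
\end{proof}

Recall from \cite{BP} that a $C^*$-algebra has real rank zero if and only if the self-adjoint elements with finite spectrum are dense in its self-adjoint part. This property passes to corners and quotients.

\begin{lemma}\label{L:rr0}
Let $R$ have real rank zero. Suppose that $w:R_\sa\to\R$ is order preserving and that $w(h(a))=h(w(a))$ for all $a\in R_\sa$ and all continuous $h:\R\to\R$. Then $w$ is additive.
\end{lemma}

\begin{proof}
As in Lemma~\ref{L:mono}, $w$ is Lipschitz with constant $1$. Call a projection $p$ large if $w(p)=1$. If $a$ has finite spectrum, then $w(a)$ belongs to this spectrum and the corresponding spectral projection is large.

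Let $p,q$ be large. From $p-1\le p-q\le1-q$ we get $w(p-q)=0$. Put $s=1-p$ and $t=p-pqp$. The element $(p-q)^2$ commutes with $p$, and $0\le t=p(p-q)^2\le(p-q)^2$. Hence $w(s)=w(t)=0$. As $s$ and $t$ are the positive and negative parts of $s-t$, it follows that $w(s-t)=0$, and then $w(s+t)=w(|s-t|)=0$. That is, $w(pqp)=1$.

Given $0<\varepsilon<1/2$, choose a self-adjoint $c\in pRp$ with finite spectrum and $\|c-pqp\|<\varepsilon$. Then $w(c)>1-\varepsilon$. The spectral projection $r$ of $c$ at $w(c)$ is large, $r\le p$, and $rqr\ge(1-2\varepsilon)r$. Thus $\|(1-q)r\|\le\sqrt{2\varepsilon}$.

By continuity and translation, it suffices to prove that $w(a+b)=0$ when $a,b\in R_\sa$ have finite spectra and $w(a)=w(b)=0$. Apply the above to the kernel projections $p$ of $a$ and $q$ of $b$. We have $ar=0$ and $\|br\|\le\|b\|\sqrt{2\varepsilon}$. So $a+b$ is within $2\|b\|\sqrt{2\varepsilon}$ of $d=(1-r)(a+b)(1-r)$. Since
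\[
-\|d\|(1-r)\le d\le\|d\|(1-r),
\]
we have $w(d)=0$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classes}]
We first show that an almost character $v$ of an algebra $D$ with fibres of real rank zero is a character. The restriction $\omega$ of $v$ to the centre $Z$ of $D$ is a character. Let $I_\omega$ be the ideal of $D$ generated by $\ker\omega$, and let $a,b\in D_\sa$ with $a-b\in I_\omega$. Approximate $a-b$ by a finite sum $\sum z_jd_j$ with $z_j\in\ker\omega$ and $d_j\in D$. This shows that for each $\varepsilon>0$ there is a $z\in Z$ with $0\le z\le1$, $\omega(z)=1$ and $\|z(a-b)\|<\varepsilon$. By Lemma~\ref{L:mono},
\[
|v(a)-v(b)|=|v(za)-v(zb)|\le\varepsilon.
\]
Hence $v$ induces a function $w$ on the self-adjoint part of $D/I_\omega$, which commutes with the functional calculus. Since positive elements lift to positive elements, $w$ preserves order by Lemma~\ref{L:mono}. Lemma~\ref{L:rr0} now shows that $v$ is additive on $D_\sa$, and so it is a character.

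In case (i), every almost character of $A$ is therefore additive on a dense subspace of $A_\sa$, and by Lemma~\ref{L:mono} on all of $A_\sa$. In case (ii), $A$ has no almost characters, because any of them would restrict to a character of the given subalgebra. In both cases the assertion follows from Theorem~\ref{T:main}(ii), applied with the $C^*$-algebra generated by the range of the map in place of $B$.
\end{proof}

\end{document}
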